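\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sp}{\mathrm{Sp}_\chi}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
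\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Prescribing the character spectrum]{Prescribing the character spectrum of $\beta(\N)$ without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume CH. Let $\Theta$ be a set of infinite cardinals $\theta=\theta^{\aleph_0}$ which has a largest element and contains $\nu^{\aleph_0}$ for each of its singular limit points $\nu$. We show that in a cofinality preserving extension $\Theta$ is exactly the set of characters of non-principal ultrafilters on $\N$. In particular, every pattern of characters among the $\aleph_n$'s is consistent relative to ZFC alone. We also show that the closure assumption cannot be deleted.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Which sets of cardinals can be the character spectrum $\Sp$, the set of characters of non-principal ultrafilters on $\N$? Two restrictions are well known. The largest member is $2^{\aleph_0}$, by a theorem of Posp\'{\i}\v{s}il, and every member has uncountable cofinality \cite[Proposition 1.4]{BS}. Brendle and Shelah \cite[Corollary 6.1]{BS} proved that, over a model of GCH, any set of cardinals of uncountable cofinality can be forced to be contained in $\Sp$.

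It has been harder to keep a cardinal out. Shelah \cite{Sh846} obtained a gap from measurable cardinals, and asked what restrictions there are on the regular members of $\Sp$. In \cite{Sh915} he forced $\Theta_1\subseteq\Sp$ and $\Theta_2\cap\Sp=\emptyset$ for disjoint sets $\Theta_1,\Theta_2$, where the members of $\Theta_1$ satisfy $\theta^{<\theta}=\theta>\aleph_0$ and those of $\Theta_2$ are measurable. By collapsing infinitely many compact cardinals he also realized any prescribed set of $\aleph_n$'s, $n\ge1$, as $\Sp\cap\aleph_\omega$. These are the strongest earlier results that we know of. The later paper \cite{GMS} concerns ultrafilters on singular cardinals.

We remove the large cardinals and determine the whole spectrum, including its singular members.

\begin{theorem}\label{main}
Assume {\rm CH}. Let $\Theta$ be a set of infinite cardinals with a largest element such that
\begin{enumerate}
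\item[(a)] $\theta^{\aleph_0}=\theta$ for every $\theta\in\Theta$;
\item[(b)] if $\nu=\sup(\Theta\cap\nu)$ is a singular cardinal, then $\nu^{\aleph_0}\in\Theta$.
\end{enumerate}
Then some proper $\aleph_2$-c.c.\ forcing notion forces $\Sp=\Theta$ and $\mathfrak d=\aleph_1$. In particular, cardinals and cofinalities are preserved.
\end{theorem}

Under GCH, clause (a) is just the necessary condition $\cf(\theta)>\aleph_0$. The least and the largest member of $\Theta$ may be singular. In \S3 we deduce the following.
\begin{enumerate}
\item[(A)] For spectra with $2^{\aleph_0}\le\aleph_{\omega+1}$, the two restrictions above are the only ones.
\item[(B)] Over a model of GCH, we characterize the pairs $\Theta_1,\Theta_2$ of sets of regular cardinals that $\Sp$ can separate in a cardinal preserving proper extension with $\mathfrak d\le\mathfrak u$.
\item[(C)] Clause (b) cannot be deleted, since ZFC refutes $\Sp=\{\aleph_n:1\le n<\omega\}\cup\{\aleph_{\omega_1}\}$. However, starting from a failure of the singular cardinals hypothesis, $\Sp$ can contain every $\aleph_n$ with $n\ge 1$ and omit $\aleph_{\omega+1}$.
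\end{enumerate}
This falls short of a characterization of all possible spectra; see Discussion \ref{open}.

Our forcing resembles the side-by-side Sacks forcing \cite{Ba,La}, rather than the iterations and ultrapowers of \cite{Sh915}. For each $\theta\in\Theta$ there is a block of $\theta$ coordinates, and there is a further set $K$ of $\min(\Theta)$ coordinates. The generators of an ultrafilter of character $\theta$ are read off from the block and from $K$. A partition theorem shows that they decide every subset of $\N$. Its proof uses minimal idempotents in a space of variable words, a method that goes back to \cite{Ca,FK,BBH}.

The coordinates in $K$ remove the characters below $\min(\Theta)$. They add splitting reals by counting parities, as Silver forcing does. No partition theorem can make such parities constant. We therefore record the behaviour of these coordinates in a free group, and ask for homogeneity only at the moments when the record is trivial.

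The remaining cardinals are omitted by isomorphisms of names, as was done for mad families in \cite{Bl,SS}. When $\mu<\mu^{\aleph_0}$, a case not needed under GCH, we omit $\mu$ by a version of the threads of Schembecker \cite{Sc}.

\begin{definition}
1) A \emph{base} of an ultrafilter $D$ is a family $\mathcal B\subseteq D$ such that each set in $D$ has a subset in $\mathcal B$. The least size of a base is the \emph{character} $\chi(D)$.

\noindent
2) $\Sp$ is the set of all $\chi(D)$ for $D$ a non-principal ultrafilter on $\N$, and $\mathfrak u=\min(\Sp)$. The dominating number is denoted by $\mathfrak d$.

\noindent
3) For $A\subseteq\N$ put $A^{[1]}=A$ and $A^{[0]}=\N\setminus A$. We say that $A$ \emph{cuts} $Y$ if $Y$ meets both of these sets.

\noindent
4) In a forcing notion, $p\le q$ means that $q$ is the stronger condition.
\end{definition}

\section{Preliminaries}

We define the forcing, establish its basic properties, and prove the partition theorem, Claim \ref{ramsey}.

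\begin{hypothesis}\label{hyp}
In \S1 and \S2, CH holds and $\Theta$ is as in Theorem \ref{main}. Put $\kappa=\min(\Theta)$ and $\lambda=\max(\Theta)$. Fix pairwise disjoint sets $\{+,-\}$, $\Gamma$, $K$ and $I_\gamma$ $(\gamma\in\Gamma)$ with
\[
|\Gamma|=\lambda,\qquad |K|=\kappa,\qquad \{|I_\gamma|:\gamma\in\Gamma\}=\Theta .
\]
Let $I_+=I_-=K$. The members of $I=K\cup\bigcup_{\gamma\in\Gamma} I_\gamma$ are called \emph{coordinates}.
\end{hypothesis}

\begin{definition}
1) A set $s\subseteq\Gamma\cup I$ is \emph{closed} if it contains every $\gamma\in\Gamma$ with $s\cap I_\gamma\ne\emptyset$. A \emph{support} is a countable closed set. The \emph{sorts} of $s$ are $+$, $-$ and the members of $s\cap\Gamma$.

\noindent
2) An \emph{embedding} of a support $s$ is an injection $h$ with domain $s$ that maps $s\cap\Gamma$ into $\Gamma$, $s\cap K$ into $K$, and $s\cap I_\gamma$ into $I_{h(\gamma)}$ for $\gamma\in s\cap\Gamma$.

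\noindent
3) $\FF$ is the free group with a generator $[a]$ for each non-empty finite $a\subseteq K$. Put $[\emptyset]=1$. Let $\rho_s$ be the endomorphism $[a]\mapsto[a\cap s]$, and let $\FF_s$ be its range.

\noindent
4) For finite $a\subseteq I_\tau$, let $\val(\tau,a)$ be $[a]$ if $\tau=+$, $[a]^{-1}$ if $\tau=-$, and $1$ if $\tau\in\Gamma$.
\end{definition}

\begin{definition}\label{cond}
1) A condition $p\in\PP$ consists of a support $s=s^p$, a sequence $\langle(\tau_k,t_k,F_k):k<\omega\rangle$ of \emph{levels}, and maps $o_i$ for $i\in s\cap I$, such that:
\begin{enumerate}
\item[(a)] $\tau_k$ is a sort of $s$, $t_k\in\N$, and $F_k$ is a finite subset of $s\cap I_{\tau_k}$; the \emph{labels} $(\tau_k,t_k)$ are pairwise distinct;
\item[(b)] for every sort $\tau$ of $s$ and every finite $a\subseteq s\cap I_\tau$, there are infinitely many $k$ with $\tau_k=\tau$ and $a\subseteq F_k$;
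\item[(c)] $o_i$ is a continuous injection of $\cP(\{k:i\in F_k\})$ into ${}^\omega2$.
\end{enumerate}
We add the superscript $p$ when necessary.

\noindent
2) Let $[p]=\prod_k\cP(F_k)$. \emph{Row $i$} of $b\in[p]$ is the set $\{k:i\in b_k\}$. Let $o^p(b)$ be the function on $s\cap I$ whose value at $i$ is $o_i$ applied to row $i$ of $b$. Thus $o^p$ is injective. We write $\bar\emptyset$ for a sequence all of whose entries are $\emptyset$.

\noindent
3) A \emph{word} of $p$ is a member $w$ of $\prod_{n\le k<l}\cP(F_k)$ for some $n\le l<\omega$. It is \emph{initial} if $n=0$. Its \emph{value} is
\[
\val(w)=\val(\tau_n,w_n)\cdots\val(\tau_{l-1},w_{l-1})\in\FF_s,
\]
and it is \emph{neutral} if its value is $1$.
\end{definition}

\begin{definition}\label{order}
Let $p,q\in\PP$ with $s^p\subseteq s^q$. Let $k_0<k_1<\cdots$ list the levels of $q$ whose sort is a sort of $s^p$. We put $p\le q$ if there are levels $m_0<m_1<\cdots$ of $p$, with $m_j$ having the same label as $k_j$, and a map $\phi:[q]\to[p]$ such that:
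\begin{enumerate}
\item[(a)] $o^p(\phi(b))=o^q(b)\rest s^p$ for all $b\in[q]$;
\item[(b)] $\phi$ has the form
\[
\phi(b)=w\cat\langle b_{k_0}\cap s^p\rangle\cat w_0(b_{k_0})\cat\langle b_{k_1}\cap s^p\rangle\cat w_1(b_{k_1})\cat\cdots ,
\]
where $b_{k_j}\cap s^p$ stands in position $m_j$, the word $w$ is neutral and independent of $b$, and $w_j(b_{k_j})$ is a neutral word depending only on $b_{k_j}$.
\end{enumerate}
By (a) the map $\phi$ is unique, and we denote it by $\phi_{p,q}$. We write $w=\stem(p,q)$ and call the $w_j(b_{k_j})$ the \emph{gap words}. The \emph{image} of a word $b\rest[n,l)$ of $q$ is the concatenation of the pieces $\langle b_{k_j}\cap s^p\rangle\cat w_j(b_{k_j})$ with $n\le k_j<l$.
\end{definition}

\begin{observation}\label{basic}
1) If $p\le q$, then row $i$ of $\phi_{p,q}(b)$ depends only on row $i$ of $b$. The image of a word of value $g$ has value $\rho_{s^p}(g)$.

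\noindent
2) If $p\le q\le r$, then $p\le r$ and $\phi_{p,r}=\phi_{p,q}\circ\phi_{q,r}$.

\noindent
3) For every $n$ and $g\in\FF_{s^p}$, some word of $p$ starting at $n$ has value $g$. Every initial word of $p$ is an initial segment of $\stem(p,q)$ for some $q\ge p$.

\noindent
4) If $s\supseteq s^p$ is a support, then $s=s^q$ for some $q\ge p$.

\noindent
5) An embedding of a support extends to any larger support. By renaming, an embedding $h$ carries each condition $p$ with $s^p\subseteq\operatorname{dom}(h)$ to a condition $hp$, and each map $X:[p]\to\cP(\N)$ to a map $hX:[hp]\to\cP(\N)$. This action respects $\le$ and the maps $\phi_{p,q}$.
\end{observation}

\begin{proof}
1) The two statements follow from \ref{order}(a) and \ref{order}(b) respectively.

2) Only the form of the composite needs checking. Let $n<n'$ be consecutive among the levels of $r$ whose sort is a sort of $s^p$. Let $v$ be the part of $\phi_{q,r}(b)$ strictly between the two corresponding levels of $q$. The levels of $r$ between $n$ and $n'$ have sorts in $\Gamma\setminus s^p$. Hence $v$ is neutral, and by (1) its rows indexed in $s^p$ depend only on $b_n$. The gap word of the composite consists of a gap word of $\phi_{p,q}$ determined by $b_n$, followed by the image of $v$. By (1) it is neutral and depends only on $b_n$. The stem is treated in the same way.

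3) Write $g$ as a product of elements $[a]^{\pm1}$. Using \ref{cond}(1)(b), place the sets $a$ in this order on levels of the appropriate sorts, and put $\emptyset$ elsewhere. In particular, any initial word extends to a neutral initial word $\sigma$. Obtain $q$ by deleting the levels occupied by $\sigma$ and setting $o^q(b)=o^p(\sigma\cat b)$.

4) Enumerate the new coordinates, and add to $F_k$ those among the first $k$ that lie in $I_{\tau_k}$. Between the old levels, insert levels of the new sorts so that \ref{cond}(1)(a),(b) hold. Keep the old maps $o_i$, reindexed, and let the new ones send a row to its characteristic function. The stem and the gap words are empty.

5) Extensions exist because $\Gamma$, $K$ and all the $I_\gamma$ are uncountable. The rest is immediate from the definitions.
\end{proof}

Let $G\subseteq\PP$ be generic and $p\in G$. By \ref{basic}(2),(3), the words $\stem(p,r)$ with $p\le r\in G$ cohere and have unbounded lengths. Their union is a point of $[p]$, whose name we denote by $\dot b^p$. It is the limit of the points $\phi_{p,r}(\bar\emptyset)$ along $G$. So by continuity, any $q\ge p$ forces $\dot b^p=\phi_{p,q}(\dot b^q)$.

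\begin{observation}\label{closed}
Let $X,Y:[p]\to\cP(\N)$ be continuous. Then $p\Vdash Y(\dot b^p)\subseteq X(\dot b^p)$ if and only if $Y(b)\subseteq X(b)$ for all $b\in[p]$.
\end{observation}

\begin{proof}
A failure of the inclusion, in the ground model or in the extension, is witnessed by an initial word. By \ref{basic}(3), any initial word can be forced to be an initial segment of $\dot b^p$.
\end{proof}

\begin{claim}\label{fusion}
Let $p\in\PP$, and let $\dot x_j$ $(j<\omega)$ be names for ordinals. There are $q\ge p$, numbers $n_j$ and functions $f_j$ such that $q\Vdash\dot x_j=f_j(\dot b^q\rest n_j)$ for all $j$.
\end{claim}

\begin{proof}
Write $p\le_nq$ if $p\le q$ and the two conditions have the same first $n$ levels. In this case $\phi_{p,q}(b)\rest n=b\rest n$. We first prove:
\begin{enumerate}
\item[$(*)$] If $p\in\PP$, $n\ge1$ and $\dot x$ is a name for an ordinal, then there are $q$ and $f$ with $p\le_nq$ and $q\Vdash\dot x=f(\dot b^q\rest n)$.
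\end{enumerate}
There are finitely many initial words of length $n$, and we may treat them one after another. So fix such a word $\sigma$. We look for $q$ with $p\le_nq$ that determines $\dot x$ in the event $\dot b^q\rest n=\sigma$.

Choose $r\ge p$ deciding $\dot x$, with $\stem(p,r)=\sigma\cat v$ for some $v$. Choose an initial word $\eta$ of $r$ with $\val(\eta)=\val(\sigma)$. Let $s^q=s^r$. The levels of $q$ are the first $n$ levels of $p$, followed by the levels of $r$ not occupied by $\eta$. For $b=\sigma'\cat c\in[q]$ with $\sigma'$ of length $n$, put $\psi(b)=\eta\cat c\in[r]$. Let $\phi(b)$ be $\phi_{p,r}(\psi(b))$ with its initial segment $\sigma$ replaced by $\sigma'$. Define $o^q(b)$ to agree with $o^p(\phi(b))$ on $s^p$ and with $o^r(\psi(b))$ elsewhere. Its value at $i$ is a continuous injective function of row $i$ of $b$, so $q$ is a condition.

The map $\phi$ witnesses $p\le_nq$. Indeed, the gap word after level $n-1$ is $v$ followed by the image of $\eta$, so its value is $\val(\sigma)^{-1}\val(\sigma)=1$. The later gap words are gap words of $\phi_{p,r}$.

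Suppose that $q'\ge q$ and $\stem(q,q')=\sigma\cat w$. On points beginning with $\sigma$ we have $o^q=o^r\circ\psi$, and $\eta\cat w$ is neutral. Hence $\psi\circ\phi_{q,q'}$ witnesses $r\le q'$. So $q$ forces that if $\dot b^q\rest n=\sigma$, then $r$ is in the generic filter. This proves $(*)$.

Now choose $p=p_0\le_{n_0}p_1\le_{n_1}\cdots$ with $0<n_0<n_1<\cdots$, where $p_{j+1}$ and $f_j$ come from $(*)$ for $p_j,n_j,\dot x_j$. By bookkeeping, consider infinitely often each pair $(\tau,a)$ such that, for some $j$, $\tau$ is a sort of $s^{p_j}$ and $a\subseteq s^{p_j}\cap I_\tau$ is finite. When it is considered at stage $j$, take $n_j$ so large that some level $k\in[n_{j-1},n_j)$ of $p_j$ has $\tau_k=\tau$ and $a\subseteq F_k$.

Let $s^q=\bigcup_js^{p_j}$, and let the first $n_j$ levels of $q$ be those of $p_j$. Then \ref{cond}(1)(a),(b) hold. For $b\in[q]$ put
\[
\phi_j(b)=\lim_{l\to\infty}\phi_{p_j,p_l}\bigl((b\rest n_l)\cat\bar\emptyset\bigr).
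\]
All the terms from the $l$-th on begin with $\stem(p_j,p_l)$ followed by the image of $b\rest n_l$ under $\phi_{p_j,p_l}$. So the limit exists, and the stem and each gap word eventually stabilize. Hence $\phi_j$ has the form \ref{order}(b), and it acts row by row. Also $\phi_j=\phi_{p_j,p_l}\circ\phi_l$ for $j\le l$. Therefore $o^q(b)=\bigcup_jo^{p_j}(\phi_j(b))$ is well defined, and its value at $i$ is a continuous injective function of row $i$. Thus $q$ is a condition, and $p_j\le_{n_j}q$ for all $j$. The claim follows.
\end{proof}

\begin{claim}\label{proper}
1) $\PP$ is proper and ${}^\omega\omega$-bounding.

\noindent
2) If $\dot A$ is a name for a subset of $\N$, then for densely many $q$ there is a continuous $X:[q]\to\cP(\N)$ with $q\Vdash\dot A=X(\dot b^q)$.

\noindent
3) $\PP$ satisfies the $\aleph_2$-c.c. It forces $\mathfrak d=\aleph_1$ and $2^{\aleph_0}\le\lambda$.
\end{claim}

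\begin{proof}
The bounding property and (2) follow from \ref{fusion}. For properness, let $M$ be a countable elementary submodel of a large $H(\Omega)$ with $p,\PP\in M$. Apply the proof of \ref{fusion} to all the names for ordinals in $M$, choosing each $p_j$ and $f_j$ in $M$. The resulting $q$ is $M$-generic.

By CH, the $\Delta$-system lemma applies to $\aleph_2$ supports, and there are only $\aleph_1$ isomorphism types of conditions over a countable root. So among any $\aleph_2$ conditions there are two of the form $p$ and $hp$, where $h$ is the identity on $d=s^p\cap h[s^p]$. Define $q$ with support $s^p\cup h[s^p]$ as follows. If $\tau_k$ is a sort of $d$, replace level $k$ of $p$ by $(\tau_k,t_k,F_k\cup h[F_k])$. Otherwise replace it by the two levels $(\tau_k,t_k,F_k)$ and $(h(\tau_k),t_k,h[F_k])$. Use the maps $o_i$ of $p$ and of $hp$, reindexed; they agree for $i\in d$. Then $q$ extends $p$ and $hp$, with empty stems and gap words.

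Finally, $\mathfrak d=\aleph_1$ follows from (1) and CH. The bound on $2^{\aleph_0}$ follows from (2), as there are $\lambda^{\aleph_0}=\lambda$ pairs $(q,X)$.
\end{proof}

\begin{definition}\label{Z}
For $p\in\PP$, $\gamma\in s^p\cap\Gamma$ and $b\in[p]$, let
\[
Z^p_\gamma(b)=\{t_k:\tau_k=\gamma,\ b_k=\emptyset\text{ and }b\rest k\text{ is neutral}\}.
\]
\end{definition}

The map $Z^p_\gamma$ is continuous. By \ref{order}(b) and \ref{basic}(1),
\begin{equation}\label{mono}
p\le q\quad\text{implies}\quad Z^q_\gamma(b)\subseteq Z^p_\gamma(\phi_{p,q}(b))\text{ for all }b\in[q].
\end{equation}

We need the following standard fact; see \cite[Chapters 1 and 2]{HS}.

\begin{fact}\label{idem}
Let $\mathcal T$ be a semigroup on a non-empty compact Hausdorff space in which all the maps $\by\mapsto\by\bz$ are continuous. Order the idempotents by putting $\bu\preceq\be$ when $\bu\be=\be\bu=\bu$. Then idempotents exist, and below each of them there is a minimal one. If $\bu$ is minimal, then $\bu\mathcal T\bu$ is a group with identity $\bu$.
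\end{fact}

\begin{claim}\label{ramsey}
Let $p\in\PP$, $\gamma\in s^p\cap\Gamma$, and let $X:[p]\to\cP(\N)$ be continuous. There are $q\ge p$ and $\epsilon<2$ such that $Z^q_\gamma(b)\subseteq X(\phi_{p,q}(b))^{[\epsilon]}$ for all $b\in[q]$.
\end{claim}

\begin{proof}
Write $s=s^p$, and let $(\tau_m,t_m,F_m)$ be the levels of $p$. The letter $a$ ranges over finite subsets of $s\cap I$.

\smallskip\noindent
\emph{Step 1: the semigroups.}
Let $x$ be a new symbol. Let $W$ be the set of sequences $w=\langle w_m:m<\omega\rangle$ with $w_m\in\cP(F_m)\cup\{x\}$ whose \emph{carrier} $\{m:w_m\ne\emptyset\}$ is finite. Call $w$ \emph{constant} if $x$ does not occur in it. A constant $w$ is a point of $[p]$, and we give it the value of its long initial segments. Let $w[a]$ result from $w$ by replacing each entry $w_m=x$ by $a\cap F_m$. If the carrier of $w$ lies below that of $w'$, let $ww'$ be the sequence that combines their non-empty entries.

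Let $\cS$ be the space of ultrafilters on $W$ that contain $\{w:w\rest n=\bar\emptyset\}$ for every $n$. Write $\forall^{\by}w$ for ``for $\by$-almost all $w$''. As usual, the rule
\[
A\in\by\bz\iff\forall^{\by}w\ \forall^{\bz}w'\ (ww'\in A)
\]
makes $\cS$ a semigroup as in \ref{idem}. Its identity is the principal ultrafilter at $\bar\emptyset$. The map $w\mapsto w[a]$ induces a homomorphism $T_a:\cS\to\cS$. Put
\[
\cN=\{\bz\in\cS:\text{for every }a,\ \forall^{\bz}w\ (\val(w[a])=1)\},
\]
and let $\cN_0$ consist of the members of $\cN$ that concentrate on constant sequences. Both are non-empty closed subsemigroups. Each $T_a$ maps $\cN$ into $\cN_0$ and is the identity on $\cN_0$.

Choose a minimal idempotent $\be$ of $\cN_0$, and then a minimal idempotent $\bu\preceq\be$ of $\cN$. Since $T_a(\bu)$ is an idempotent of $\cN_0$ below $\be$, we have $T_a(\bu)=\be$ for every $a$. Let $H$ be the group $\bu\cN\bu$.

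\smallskip\noindent
\emph{Step 2: representing $\FF_s$.}
Let $x_m\in W$ have $x$ in position $m$ and $\emptyset$ elsewhere. For each sort $\tau$ of $s$, use \ref{cond}(1)(b) to choose $\bx_\tau\in\cS$ containing all the sets
\[
\{x_m:\tau_m=\tau\text{ and }a\cap I_\tau\subseteq F_m\}.
\]
Then $\bx_\tau\in\cN$ for $\tau\in s\cap\Gamma$. Also $\bx_+\bz\bx_-$ and $\bx_-\bz\bx_+$ lie in $\cN$ whenever $\bz$ does. Taking inverses in $H$, put
\[
\by_\tau=(\bu\bx_\tau\bu)^{-1}\ \ (\tau\in s\cap\Gamma),\qquad \by_+=\bu,\qquad \by_-=(\bu\bx_+\bu\bx_-\bu)^{-1}.
\]
Let $\bz_\tau=\bu\bx_\tau\by_\tau$ for every sort $\tau$ of $s$. Then $\bz_\tau=\bu$ for $\tau\in s\cap\Gamma$, and $\bz_+\bz_-=\bu$. Hence $\bz_-\bz_+$ is an idempotent. It belongs to $H$, so it equals $\bu$ as well.

It follows that $T_a(\bz_+)$ is a unit of the monoid $\be\cS\be$, with inverse $T_a(\bz_-)$. Moreover $T_\emptyset(\bz_+)=\be$, because $T_\emptyset(\bx_+)$ is the identity of $\cS$. Since $\FF_s$ is free, there is a homomorphism $f$ from $\FF_s$ to the group of units of $\be\cS\be$ with $f([a])=T_a(\bz_+)$ for $a\subseteq K$. For every sort $\tau$ of $s$ and every $a\subseteq I_\tau$ we obtain
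\begin{equation}\label{rep}
f(\val(\tau,a))=T_a(\bz_\tau)=\be\,T_a(\bx_\tau)\,T_a(\by_\tau).
\end{equation}

\smallskip\noindent
\emph{Step 3: good sequences.}
Choose $\epsilon<2$ so that $\be$ contains
\[
A=\{\sigma\in W:\sigma\text{ is constant and }\forall^{\bx_\gamma}x_m\ (t_m\in X(\sigma)^{[\epsilon]})\}.
\]
Call a constant $\sigma$ \emph{good} if $\{w:\sigma w\in A\}\in f(\val(\sigma)^{-1})$. As $f(1)=\be$, the sequence $\bar\emptyset$ is good. Furthermore:
\begin{enumerate}
\item[$(*)_1$] if $\sigma$ is good and neutral, then $\forall^{\be}v\ \forall^{\bx_\gamma}x_m\ (t_m\in X(\sigma v)^{[\epsilon]})$;
\item[$(*)_2$] if $\sigma$ is good and $a\subseteq I_\tau$, then $\forall^{\be}v\ \forall^{\bx_\tau}x_m\ \forall^{\by_\tau}w\ (\sigma\,v\,x_m[a]\,w[a]\text{ is good})$.
\end{enumerate}
The first statement restates the definitions. For the second, put $g=\val(\sigma)\val(\tau,a)$. For almost all triples $v,x_m,w$, the sequence $\sigma v\,x_m[a]w[a]$ has value $g$. By \eqref{rep},
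\[
f(\val(\sigma)^{-1})=f(\val(\tau,a))\,f(g^{-1})=\be\,T_a(\bx_\tau)\,T_a(\by_\tau)\,f(g^{-1}).
\]
Now $(*)_2$ follows by writing out the definition of the product.

\smallskip\noindent
\emph{Step 4: the condition.}
Let $\langle(\tau'_k,E_k):k<\omega\rangle$ list, each infinitely often, the pairs $(\tau,E)$ with $\tau$ a sort of $s$ and $E\subseteq s\cap I_\tau$ finite. At stage $k$ we choose a constant $v^k\in W$, numbers $m_k<l_k$, and $w^k\in W$. The carrier of $v^k$ lies below $m_k$, and that of $w^k$ lies above $l_k$. Both carriers and both numbers lie above all the carriers and numbers of earlier stages. For $b\in\prod_{j<k}\cP(E_j)$ write
\[
\sigma_b=v^0\,x_{m_0}[b_0]\,w^0[b_0]\cdots v^{k-1}\,x_{m_{k-1}}[b_{k-1}]\,w^{k-1}[b_{k-1}].
\]
We require that:
\begin{enumerate}
\item[(i)] $\tau_{m_k}=\tau'_k$ and $E_k\subseteq F_{m_k}$, and $v^k$ and all $w^k[a]$ with $a\subseteq E_k$ are neutral;
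\item[(ii)] every $\sigma_b$ is good;
\item[(iii)] if $\tau'_k=\gamma$, $b$ has length $k$ and $\sigma_b$ is neutral, then $t_{m_k}\in X(z)^{[\epsilon]}$ for every $z\in[p]$ that agrees with $\sigma_bv^k$ below $l_k$.
\end{enumerate}
At stage $k$ there are only finitely many $b$ and $a$ to consider. We may therefore choose $v^k$ and then $m_k$ in all the large sets given by (i), $(*)_1$ and $(*)_2$. The continuity of $X$ then gives $l_k$ as in (iii). Finally we choose $w^k$, with carrier above $l_k$, to satisfy (i) and (ii).

Let $q$ have support $s$ and levels $(\tau'_k,t_{m_k},E_k)$. Put $\phi(b)=\lim_k\sigma_{b\rest k}$ and $o^q=o^p\circ\phi$. Row $i$ of $\phi(b)$ is a continuous injective function of row $i$ of $b$, so $q\in\PP$. By (i), $\phi$ witnesses $p\le q$.

Suppose that $\tau'_k=\gamma$, $b_k=\emptyset$ and $b\rest k$ is neutral. Then $\sigma_{b\rest k}$ is neutral, and $\phi(b)$ agrees with $\sigma_{b\rest k}v^k$ below $l_k$. By (iii), $t_{m_k}\in X(\phi(b))^{[\epsilon]}$.
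\end{proof}

\section{Consistency of a prescribed spectrum}

We show that $\PP$ forces $\Sp=\Theta$. Each block $I_\gamma$ yields an ultrafilter of character $|I_\gamma|$. The set $K$ excludes the cardinals below $\kappa$, and the embeddings exclude the other cardinals outside $\Theta$.

\begin{claim}\label{upper}
For $\gamma\in\Gamma$, let $\dot D_\gamma$ name the family of subsets of $\N$ that include $Z^p_\gamma(\dot b^p)$ for some $p$ in the generic filter with $\gamma\in s^p$. It is forced that $\dot D_\gamma$ is a non-principal ultrafilter and $\chi(\dot D_\gamma)\le|I_\gamma|$.
\end{claim}

\begin{proof}
By \ref{basic}(4) and \eqref{mono}, the generators form a non-empty downward directed family. They are infinite. Indeed, $Z^q_\gamma(\bar\emptyset)$ is infinite for every $q\ge p$, so by \eqref{mono} and \ref{closed} no such $q$ forces a bound on $Z^p_\gamma(\dot b^p)$. By \ref{proper}(2) and \ref{ramsey}, every subset of $\N$ includes a generator or is disjoint from one.

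For the bound on the character, note that the real $g_i=o^p(\dot b^p)(i)$ does not depend on the choice of $p$ in the generic filter with $i\in s^p$. The set $Z^p_\gamma(\dot b^p)$ can be computed from $\langle g_i:i\in I\rangle$ and two pieces of ground model data. These are the levels of $p$ of sorts $+,-,\gamma$, with their positions, and the maps $o_i$ for $i\in s^p\cap(K\cup I_\gamma)$. There are only $|K\cup I_\gamma|^{\aleph_0}=|I_\gamma|$ possibilities for these data.
\end{proof}

\begin{choice}\label{names}
In the next two proofs we are given a cardinal $\mu$ and a condition $p$ forcing that $\{\dot Y_\alpha:\alpha<\mu\}$ is a base of a non-principal ultrafilter $\dot D$ of character $\mu$. Recall that $\cf(\mu)>\aleph_0$.

For each $\alpha<\mu$ fix a maximal antichain $\cA_\alpha$ above $p$ and, for $y\in\cA_\alpha$, a continuous map $Y_{\alpha,y}$ with $y\Vdash\dot Y_\alpha=Y_{\alpha,y}(\dot b^y)$. Put $\cA=\bigcup_\alpha\cA_\alpha$ and $J=\bigcup_{y\in\cA}s^y$. Then $J$ is closed, and $|\cA|,|J|\le\mu$ by the $\aleph_2$-c.c.

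Let $q\ge p$, and let $X:[q]\to\cP(\N)$ be continuous. Some extension of $q$ forces $\dot Y_\alpha\subseteq X(\dot b^q)^{[\epsilon]}$ for some $\alpha<\mu$ and $\epsilon<2$. So by \ref{closed} there are $y\in\cA_\alpha$ and $r\ge q,y$ with
\begin{equation}\label{decide}
Y_{\alpha,y}(\phi_{y,r}(b))\subseteq X(\phi_{q,r}(b))^{[\epsilon]}\qquad\text{for all }b\in[r].
\end{equation}
This remains true when $r$ is strengthened.
\end{choice}

\begin{claim}\label{lower}
$\PP$ forces $\mathfrak u\ge\kappa$, and $\chi(\dot D_\gamma)=|I_\gamma|$ for every $\gamma\in\Gamma$.
\end{claim}

\begin{proof}
Suppose first that $\mu<\kappa$ in \ref{names}. Take $i\in K\setminus J$ and $q\ge p$ with $i\in s^q$. For $b\in[q]$ let
\[
X(b)=\{n:|\{m<n:i\in b_m\}|\text{ is even}\},
\]
and take $\alpha,\epsilon,y,r$ as in \eqref{decide}. Fix $k$ with $i\in F^r_k$. For $b\in[r]$, let $b'$ result from replacing $b_k$ by $b_k\mathbin{\triangle}\{i\}$. As $i\notin s^y$, we have $\phi_{y,r}(b)=\phi_{y,r}(b')$.

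The coordinate $i$ occurs an even number of times in any neutral word, as one sees from the homomorphism $\FF\to\mathbb Z/2\mathbb Z$ given by $[a]\mapsto|a\cap\{i\}|$. By \ref{order}(b) there is therefore an $n_*$, independent of $b$, such that $\phi_{q,r}(b)$ and $\phi_{q,r}(b')$ agree from $n_*$ on, while the numbers of occurrences of $i$ below $n_*$ have opposite parities. So $X(\phi_{q,r}(b))$ and $X(\phi_{q,r}(b'))$ are complementary from $n_*$ on. By \eqref{decide}, $Y_{\alpha,y}(\phi_{y,r}(b))\subseteq n_*$ for all $b$. Thus $r$ forces that $\dot Y_\alpha$ is finite, a contradiction.

Suppose next that $\dot D=\dot D_\gamma$ and $\mu<|I_\gamma|$. Take $i\in I_\gamma\setminus J$ and $q\ge p$ with $i\in s^q$, and let $X(b)=\{t^q_m:i\in b_m\}$. Take $\alpha,\epsilon,y,r$ as in \eqref{decide}. By \eqref{mono} we may strengthen $r$ so that it forces $Z^r_\gamma(\dot b^r)\subseteq\dot Y_\alpha$. Fix $k$ with $i\in F^r_k$. Let $b=\bar\emptyset$, and let $b'$ differ from $b$ only in that $b'_k=\{i\}$. By \ref{closed},
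\[
t^r_k\in Z^r_\gamma(b)\subseteq Y_{\alpha,y}(\phi_{y,r}(b))=Y_{\alpha,y}(\phi_{y,r}(b')).
\]
But $t^r_k$ belongs to $X(\phi_{q,r}(b'))$ and not to $X(\phi_{q,r}(b))$. This contradicts \eqref{decide}. Together with \ref{upper}, the claim follows.
\end{proof}

\begin{claim}\label{omit}
If $\kappa<\mu<\lambda$ and $\mu\notin\Theta$, then $\PP$ forces $\mu\notin\Sp$.
\end{claim}

\begin{proof}
Suppose not, and use the notation of \ref{names}. Let $\Omega$ be a large regular cardinal. By a \emph{model} we mean an elementary submodel of $H(\Omega)$ that is closed under countable sequences and has as elements the objects of \ref{hyp}, $\PP$, $p$, $\mu$ and $\langle\dot Y_\alpha:\alpha<\mu\rangle$.

\smallskip\noindent
\emph{Step 1: the models.}
We choose models $N_0\subseteq N_1\subseteq\cdots$ whose union $N$ satisfies:
\begin{enumerate}
\item[$(*)_1$] $|N|<\mu$, $K\subseteq N$, and $I_\gamma\subseteq N$ whenever $\gamma\in N\cap\Gamma$ and $|I_\gamma|\le\mu$.
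\end{enumerate}

\emph{Case 1: $\mu^{\aleph_0}=\mu$.} Here all the $N_n$ are equal. Let $\nu=\sup(\Theta\cap\mu)$. If $\nu\in\Theta$, then $\nu=\nu^{\aleph_0}<\mu$, and we take a model of size $\nu$ that includes $\nu$.

Otherwise $\nu$ is a limit point of $\Theta$ and $\Theta\cap[\nu,\mu]=\emptyset$. Since $\nu\le\nu^{\aleph_0}\le\mu$, clause (b) of Theorem \ref{main} shows that $\nu$ is regular. By clause (a), $|\xi|^{\aleph_0}<\nu$ for all $\xi<\nu$. So closing off in $\omega_1$ steps gives a model $N$ with $|N|<\nu$ and $N\cap\nu\in\nu$. It satisfies $(*)_1$.

\emph{Case 2: $\mu^{\aleph_0}>\mu$.} Let $\nu$ be the least cardinal with $\nu^{\aleph_0}\ge\mu$. Then $\nu^{\aleph_0}=\mu^{\aleph_0}>\mu$, and $\nu$ is uncountable by CH. Minimality gives $|\xi|^{\aleph_0}<\nu$ for $\xi<\nu$. Hence $\cf(\nu)=\aleph_0$, and so $\nu<\mu$. By clause (a), $\Theta\cap[\nu,\mu]=\emptyset$. Take an increasing sequence of infinite cardinals $\nu_n=\nu_n^{\aleph_0}$ with supremum $\nu$. Choose $N_n$ of size $\nu_n$, with $\nu_n\subseteq N_n$ and $\langle\nu_k:k<\omega\rangle\in N_0$. Again $(*)_1$ holds.

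\smallskip\noindent
\emph{Step 2: a name and its copies.}
Since $|N|<\mu$, the condition $p$ forces that some member of $\dot D$ includes no $\dot Y_\alpha$ with $\alpha\in N$. Such a set cuts all these $\dot Y_\alpha$. By \ref{proper}(2), some $q^*\ge p$ forces that $X^*(\dot b^{q^*})$ is such a set, for a continuous map $X^*$.

Move $(q^*,X^*)$ by an embedding that has range included in $N_0$ and is the identity on $s^p$. Call the result $(q,X)$, put $s=s^q$, and let $h^*$ be the inverse embedding. Then $p\le q$. Put
\[
d_n=\{z\in s:h^*(z)\in N_n\},\qquad d=\bigcup_nd_n,\qquad
\Gamma^*=\{\gamma\in s\cap\Gamma:|I_{h^*(\gamma)}|>\mu\}.
\]
Each $d_n$ is a support including $s^p$. By closure under countable sequences, $q$, $X$, $\Gamma^*$ and $\langle d_n:n<\omega\rangle$ belong to $N_0$, and $h^*\rest d_n\in N_n$.

Call an embedding $h$ of $d_n$ \emph{rich} if:
\begin{enumerate}
\item[(i)] $|I_{h(\gamma)}|>\mu$ for all $\gamma\in\Gamma^*\cap d_n$;
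\item[(ii)] for every $\alpha<\mu$ and every countable $c\subseteq\Gamma\cup I$, there is an embedding $h'\supseteq h$ of $s$ such that $h'[s\setminus d_n]\cap c=\emptyset$ and $h'q$ forces that $(h'X)(\dot b^{h'q})$ cuts $\dot Y_\alpha$.
\end{enumerate}
Each $h^*\rest d_n$ is rich. Otherwise, by elementarity, there is a counterexample $\alpha,c$ to (ii) in $N_n$. Then $c\subseteq N_n$, so $h'=h^*$ is as required for $\alpha,c$, a contradiction.

\smallskip\noindent
\emph{Step 3: a copy that is almost disjoint from the base.}
We prove:
\begin{enumerate}
\item[$(*)_2$] There is an embedding $h\supseteq h^*\rest d_0$ of $d$ such that every $h\rest d_n$ is rich, and for each $y\in\cA$ there is an $n$ with $h[d\setminus d_n]\cap s^y=\emptyset$.
\end{enumerate}
In Case 1 we have $d=d_0$, and $h^*\rest d$ works.

In Case 2, start with the set of all pairs $(n,h)$ where $h$ is a rich embedding of $d_n$, and prune it by transfinite recursion. At each stage, remove those $(n,h)$ that have an \emph{obstacle}. By this we mean a set $c\subseteq\Gamma\cup I$ of size at most $\nu_n$ that meets $h'[d_{n+1}\setminus d_n]$ for every pair $(n+1,h')$ with $h'\supseteq h$ not removed at an earlier stage. Let $T$ be the set of pairs that are never removed. The whole process is definable from parameters in $N_0$.

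Suppose that $(n,h^*\rest d_n)$ is removed at some stage. By elementarity it has an obstacle $c\in N_n$ at that stage, and then $c\subseteq N_n$. As $h^*[d_{n+1}\setminus d_n]$ misses $N_n$, the pair $(n+1,h^*\rest d_{n+1})$ was removed at an earlier stage. There is no infinite decreasing sequence of ordinals, so $(0,h^*\rest d_0)\in T$.

No pair in $T$ has an obstacle relative to $T$. So we can choose $h_\eta$ for $\eta\in\prod_{k<n}\nu_k$, $n<\omega$, such that $h_{\langle\rangle}=h^*\rest d_0$, $(n,h_\eta)\in T$, $h_\eta$ increases with $\eta$, and the sets
\[
R_\eta=h_\eta[d_n\setminus d_{n-1}]\qquad(\eta\text{ of length }n\ge1)
\]
are pairwise disjoint. Indeed, we treat the sequences one at a time in order of length, and for a sequence of length $n+1$ the union of the earlier sets $R_\eta$ has size at most $\nu_n$.

A countable set $s^y$ meets only countably many $R_\eta$. Hence there are at most $2^{\aleph_0}$ branches $z\in\prod_k\nu_k$ such that $s^y$ meets $R_{z\rest n}$ for infinitely many $n$. There are $\nu^{\aleph_0}>\mu$ branches, and $|\cA|\le\mu$. So some branch $z$ has this property for no $y\in\cA$. Then $h=\bigcup_nh_{z\rest n}$ satisfies $(*)_2$.

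\smallskip\noindent
\emph{Step 4: the contradiction.}
Extend $h$ to an embedding of $s$ with $h[s\setminus d]\cap J=\emptyset$, as follows. By $(*)_1$, the set $s\setminus d$ misses $K$. Since $|\Gamma|>\mu$, we can send each $\gamma\in(s\setminus d)\cap\Gamma$ to a new member of $\Gamma\setminus J$, whose block misses $J$ because $J$ is closed. Finally, suppose that $\gamma\in d\cap\Gamma$ and $I_\gamma$ meets $s\setminus d$. Then $\gamma\in\Gamma^*$ by $(*)_1$. So $|I_{h(\gamma)}|>\mu$ by (i), which leaves room outside $J$.

Since $h$ fixes $s^p$ pointwise, $p\le hq$. Take $\alpha,\epsilon,y,r$ as in \eqref{decide} for the pair $(hq,hX)$. By $(*)_2$ there is an $n$ with $h[s\setminus d_n]\cap s^y=\emptyset$. Apply (ii) to $h\rest d_n$, $\alpha$ and $c=s^y$, obtaining $h'$.

The embeddings $h$ and $h'$ agree on $d_n$, and both send $s\setminus d_n$ outside $s^y$. So the union of $h'\circ h^{-1}$ and the identity on $s^y$ is an embedding of $h[s]\cup s^y$. Extend it to an embedding $g$ of $s^r$. Then $gr$ extends both $y$ and $h'q$, and $g$ turns \eqref{decide} into
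\[
Y_{\alpha,y}(\phi_{y,gr}(b))\subseteq(h'X)(\phi_{h'q,gr}(b))^{[\epsilon]}\qquad\text{for all }b\in[gr].
\]
Hence $gr$ forces that $(h'X)(\dot b^{h'q})$ does not cut $\dot Y_\alpha$. This contradicts the choice of $h'$.
\end{proof}

\begin{conclusion}
Theorem \ref{main} holds, as witnessed by $\PP$.
\end{conclusion}

\begin{proof}
By \ref{proper}, $\PP$ is proper and $\aleph_2$-c.c., and it forces $\mathfrak d=\aleph_1$ and $2^{\aleph_0}\le\lambda$. By \ref{upper} and \ref{lower}, it forces $\Theta\subseteq\Sp\subseteq[\kappa,\lambda]$. Claim \ref{omit} excludes every other cardinal in this interval.
\end{proof}

\section{The $\aleph_n$'s and limit points}

We begin with the spectra bounded by $\aleph_{\omega+1}$, where the answer is complete. We then examine how much of clause (b) is necessary.

\begin{conclusion}\label{small}
Assume {\rm GCH}, and let $\Theta$ be a set of infinite cardinals $\le\aleph_{\omega+1}$. Then $\Sp=\Theta$ in some cofinality preserving forcing extension if and only if $\Theta$ has a largest element and $\aleph_0,\aleph_\omega\notin\Theta$. In particular, for every $u\subseteq[1,\omega)$ we can force
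\[
\Sp=\{\aleph_n:n\in u\}\cup\{\aleph_{\omega+1}\}.
\]
\end{conclusion}

\begin{proof}
Necessity was recalled in \S0. For sufficiency, apply Theorem \ref{main}. The only possible limit point of $\Theta$ is $\aleph_\omega$, and if it is one, then $\max(\Theta)=\aleph_{\omega+1}=\aleph_\omega^{\aleph_0}$.
\end{proof}

The next claim is a theorem of ZFC. It uses the usual sum of ultrafilters.

\begin{claim}\label{sum}
If $\nu=\sup(\Sp\cap\nu)$ has cofinality $\aleph_0$, then some $\mu\in\Sp$ satisfies
\[
\nu<\mu\le\mathfrak d\cdot\cf([\nu]^{\aleph_0},\subseteq).
\]
\end{claim}

\begin{proof}
Take non-principal ultrafilters $D_n$ whose characters $\theta_n$ increase strictly to $\nu$. For $B\subseteq\N\times\N$ write $B^n=\{m:(n,m)\in B\}$. Let $D$ be the non-principal ultrafilter of those $B$ with $\{n:B^n\in D_{n+1}\}\in D_0$.

Given $B_\alpha\in D$ for $\alpha<\nu$, choose $A_n\in D_{n+1}$ that includes none of the sets $B^n_\alpha\in D_{n+1}$ with $\alpha<\theta_n$. Then $\bigcup_n\{n\}\times A_n$ belongs to $D$ and includes no $B_\alpha$. So $\chi(D)>\nu$.

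Let $\{A_{n,\xi}:\xi<\nu\}$ be a base of $D_n$. Consider the members of $D$ of the form
\[
\bigcup_{n\in A_{0,\xi}}\Bigl(\{n\}\times\bigcap_{k\le f(n)}A_{n+1,c_k}\Bigr).
\]
Here $\xi<\nu$, the set $\{c_k:k<\omega\}$ ranges over a cofinal subset of $[\nu]^{\aleph_0}$ with fixed enumerations, and $f$ ranges over an everywhere dominating family. These sets form a base of $D$. Indeed, given $B\in D$, choose $\xi$ and ordinals $\xi_n$ with $A_{n+1,\xi_n}\subseteq B^n$ for $n\in A_{0,\xi}$. Then choose $\{c_k:k<\omega\}$ and $f$ with $\xi_n\in\{c_k:k\le f(n)\}$ for these $n$. This gives the upper bound.
\end{proof}

\begin{conclusion}\label{separate}
Let $\Theta_1,\Theta_2$ be disjoint sets of uncountable cardinals.

\noindent
1) Assume {\rm CH}. Suppose that $\theta^{\aleph_0}=\theta$ for $\theta\in\Theta_1$, and that $\nu^{\aleph_0}\notin\Theta_2$ for every singular limit point $\nu$ of $\Theta_1$. Let $\lambda=\lambda^{\aleph_0}$ be infinite and larger than all members of $\Theta_1\cup\Theta_2$. Then some proper cofinality preserving forcing forces $2^{\aleph_0}=\lambda$, $\mathfrak d=\aleph_1$, $\Theta_1\subseteq\Sp$ and $\Theta_2\cap\Sp=\emptyset$.

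\noindent
2) Assume {\rm GCH}, and let $\Theta_1,\Theta_2$ consist of regular cardinals. The following are equivalent:
\begin{enumerate}
\item[(a)] some proper cardinal preserving forcing forces $\mathfrak d\le\mathfrak u$, $\Theta_1\subseteq\Sp$ and $\Theta_2\cap\Sp=\emptyset$;
\item[(b)] $\nu^+\notin\Theta_2$ for every limit point $\nu$ of $\Theta_1$ of countable cofinality.
\end{enumerate}
\end{conclusion}

The hypothesis on $\Theta_2$ in (1) is automatic when its members are strongly inaccessible. So over a model of CH, part (1) includes the situation of \cite[\S2]{Sh915}.

\begin{proof}
1) Let $\Theta$ consist of $\lambda$, the members of $\Theta_1$, and the cardinals $\nu^{\aleph_0}$ for singular limit points $\nu$ of $\Theta_1$. An interval disjoint from $\Theta_1$ contains at most one cardinal of the last kind. So every limit point of $\Theta$ is a limit point of $\Theta_1$, and Theorem \ref{main} applies.

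2) Under GCH, for singular $\nu$ the cardinal $\nu^{\aleph_0}$ is $\nu^+$ if $\cf(\nu)=\aleph_0$, and is $\nu$ otherwise. So (b) implies (a) by (1). Conversely, work in an extension as in (a), and let $\nu$ be as in (b). By properness, the ground model countable subsets of $\nu$ are cofinal in $[\nu]^{\aleph_0}$, and there are $\nu^+$ of them. Also $\mathfrak d\le\mathfrak u<\nu$. Thus $\nu^+\in\Sp$ by \ref{sum}.
\end{proof}

\begin{conclusion}\label{limits}
1) If $\Sp\cap\aleph_\omega$ is infinite and $2^{\aleph_0}$ is singular, then $\Sp$ has a member strictly between $\aleph_\omega$ and $2^{\aleph_0}$. In particular, $\Sp\ne\{\aleph_n:1\le n<\omega\}\cup\{\aleph_{\omega_1}\}$.

\noindent
2) If {\rm CH} holds and $\aleph_\omega^{\aleph_0}=\aleph_{\omega+2}$, then in a cofinality preserving extension
\[
\Sp=\{\aleph_n:1\le n<\omega\}\cup\{\aleph_{\omega+2}\}.
\]
\end{conclusion}

By work of Gitik and Woodin, the hypothesis of (2) is consistent relative to a measurable cardinal $\delta$ of Mitchell order $\delta^{++}$; see \cite[Chapter 36]{Je}.

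\begin{proof}
1) By a theorem of Shelah, $\cf([\aleph_\omega]^{\aleph_0},\subseteq)=\max\operatorname{pcf}\{\aleph_n:1\le n<\omega\}$, which is a regular cardinal \cite[Theorem 5.11]{AM}. By a theorem of Nyikos, if $\chi(D)<\mathfrak d$, then $\mathfrak d$ is the cofinality of the linear order ${}^\omega\omega/D$ \cite[Proposition 1.1]{BS}. So $\mathfrak d$ is either regular or at most $\mathfrak u<\aleph_\omega$. Hence the upper bound in \ref{sum} for $\nu=\aleph_\omega$ is regular. It is at most $2^{\aleph_0}$, and so it is smaller than $2^{\aleph_0}$.

2) This is an instance of Theorem \ref{main}.
\end{proof}

\begin{discussion}\label{open}
Two questions about clause (b) remain open here.

\noindent
1) Over a model of GCH, can a proper cardinal preserving forcing put infinitely many $\aleph_n$'s into $\Sp$ and leave out $\aleph_{\omega+1}$? By \ref{sum}, the extension would have to satisfy $\mathfrak u<\aleph_{\omega+1}<\mathfrak d$.

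\noindent
2) Can $\Sp$ omit a singular limit point of uncountable cofinality?
\end{discussion}

\end{document}
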